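# Berkson regression is nonparametrically identified without side information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the Berkson model $Y=g(Z+\delta)+\varepsilon$, in which only $(Y,Z)$ is observed and the function $g$ and both error laws are unknown. For one covariate we determine all observationally equivalent models whose graphs have finite total curvature. In particular, $g$ and both error laws are identified if $g$ is not affine and attains some pair (value, slope) exactly once. No instrument, validation sample, parametric form, monotonicity, error density or moment is needed. In any dimension, a coercive surface with a unique optimum is identified with no condition on the error laws, while nonlinearity alone is insufficient already in dimension two. A minimum distance estimator is strongly consistent.

## 1. Introduction

Let
$$Y=g(X)+\varepsilon,\qquad X=Z+\delta,\tag{1}$$
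where $g:\mathbb R^k\to\mathbb R$ is continuous, $Z,\delta,\varepsilon$ are independent, and only $(Y,Z)$ is observed. Do these data determine $g$, the law $\mu$ of $\delta$ and the law $\nu$ of $\varepsilon$? The known answers all supply extra information.

* **Parametric form.** Rudemo, Ruppert and Streibig [6] noticed that nonlinearity can identify the model, and Huwang and Huang [3] proved this for polynomials. Wang [10] developed estimation for general parametric $g$ and $\mu$. There identifiability is assumed (Assumption A6) and checked in examples.
* **A known error law.** Delaigle, Hall and Qiu [1] and Proksch, Bissantz and Holzmann [4] treat nonparametric $g$ when $\mu$ is known or supplied by other data.
* **No regression error.** Shen and Meinshausen [9] treat $\varepsilon=0$ with $g$ strictly monotone.
* **An instrument.** The strongest fully nonparametric result I know is due to Schennach [7, Theorem 3.1]. It identifies $(g,\mu,\nu)$ from an additional observed variable $h(X)+\varepsilon'$. It assumes that $g$ and $h$ are injective, that densities are bounded, and that the characteristic functions of $\delta$ and $\varepsilon'$ have no zeros.

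For *classical* measurement error, identification without side information was established by Reiersøl [5] for linear models, and by Schennach and Hu [8] and Gassiat, Le Corff and Lehéricy [2] for nonlinear ones. These results require the error to be independent of $X$, which fails in (1).

We show that in (1) none of this extra information is needed. As in [2], we eliminate the error characteristic functions by cross-multiplication. The analysis in [2] then factorizes entire functions, which is not available here. We instead recover the graph of $g$ from high frequencies by stationary phase.

## 2. Results

A *model* is a triple $(g,\mu,\nu)$. Two models are *equivalent* if they give the same law of $g(z+\delta)+\varepsilon$ for every $z$. When $Z$ has full support, this means that they give the same law of $(Y,Z)$. Section 6 treats bounded designs.

Every model is equivalent to its *translates*, obtained by replacing $(g,\delta,\varepsilon)$ with $(g(\cdot+a)+c,\ \delta-a,\ \varepsilon-c)$. The translation is *vertical* if $a=0$. Centering the errors, for example at their means or lower medians, removes this ambiguity.

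Let $\mathcal G$ be the class of continuous $g:\mathbb R\to\mathbb R$ that are $C^2$ off a finite set $K$, have finite total curvature,
$$\int_{\mathbb R\setminus K}\frac{|g''|}{1+g'^2}\,dx<\infty,$$
and have no cusp. The integral condition implies that $g'$ has one-sided limits in $[-\infty,\infty]$ everywhere, including at $\pm\infty$. A *cusp* is a point where these limits are $+\infty$ and $-\infty$.

The class contains polynomials, sums of real exponentials, logistic curves, splines, broken lines and all $C^2$ functions with $g''\in L^1$.

Say that a model satisfies **(N)** if the characteristic functions of $\delta$ and $\varepsilon$ vanish on no interval. Call $x$ a *simple point* of $g$ if no other point has the same value of $g$ and the same right derivative.

**Theorem 1 (identification).** *Let $g\in\mathcal G$ be non-affine with at least one simple point, and let $(g,\mu,\nu)$ satisfy (N). Then every equivalent model with regression function in $\mathcal G$ is a translate of $(g,\mu,\nu)$.*

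Nothing is assumed about the errors of the competing model. Nonlinearity cannot be dropped, since for $g(x)=px$ the data reveal the errors only through the law of $p\delta+\varepsilon$.

A nonconstant $g\in\mathcal G$ clearly has a simple point if it is monotone, convex or concave, or has a unique global maximum or minimum. It also has one if it is real-analytic. Otherwise one of the countably many nontrivial branches of $g^{-1}\circ g$ would have derivative 1 at uncountably many points. That branch would be a translation, so $g$ would be periodic and have infinite total curvature.

Theorem 1 follows from a complete classification. Write $U_A$ for an independent variable uniform on a finite set $A$.

**Theorem 2 (classification).** *Let $g_1,g_2\in\mathcal G$, let $g_1$ be non-affine, and let $(g_1,\mu_1,\nu_1)$ satisfy (N). Then $(g_2,\mu_2,\nu_2)$ is equivalent to it if and only if, after a vertical translation, $\nu_1=\nu_2$ and there are finite sets $A,B\subset\mathbb R$ with $|A|=|B|\ge1$ such that*

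1. *for every $x$, the multisets $\{g_1(x+a):a\in A\}$ and $\{g_2(x+b):b\in B\}$ coincide;*
2. *$\delta_1+U_B\overset d=\delta_2+U_A$.*

Nontrivial sets do occur. Take a smooth bump $\omega$ supported in $(0,1)$, a normal variable $N$, $A=\{0,1\}$ and $B=\{0,2\}$. Then
$$g_1=\sum_{b\in B}\omega(\cdot+b),\quad \delta_1=N+U_A,\qquad g_2=\sum_{a\in A}\omega(\cdot+a),\quad \delta_2=N+U_B$$
satisfy both conditions. So the simple point in Theorem 1 cannot be omitted.

For several covariates, let $\mathcal O_k$ be the class of continuous $g:\mathbb R^k\to\mathbb R$ having a point $x_0$ with $\inf_{|x-x_0|\ge r}g>g(x_0)$ for all $r>0$.

**Theorem 3 (any dimension).** *Suppose two models with $g_1,g_2\in\mathcal O_k$ are equivalent. Then $\mu_2$ is a translate of $\mu_1$. The models are translates of each other if either*

* *(a) $g_1(x),g_2(x)\to\infty$ as $|x|\to\infty$, or*
* *(b) the characteristic function of $\mu_1$ has no zeros.*

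Case (a) assumes nothing about the error laws. Maxima are handled by changing the sign of $Y$. Section 5 also treats additive models, and gives two equivalent models in dimension two with essentially different, strictly convex, analytic regression functions.

Section 6 gives a consistent estimator. I do not prove convergence rates, or a complete classification for $k\ge2$.

## 3. The Fourier transform of a graph

We use $\hat f(s)=\int f(x)e^{-isx}dx$. The *spectrum* of a tempered distribution is the support of its Fourier transform.

A *trigonometric polynomial* is a finite sum $\sum c_re^{ir\lambda}$ with real frequencies $r$. A nonzero one has isolated zeros and does not tend to 0 as $\lambda\to\infty$. Its *degree* is its largest frequency, and the corresponding term is its *leading term*. Both notions extend to quotients. A bounded function with finite spectrum is a trigonometric polynomial.

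We also use the following fact.

**(E)** A bounded function $f$ with compact spectrum and with $|f|=1$ on an interval equals $e^{i(c_1x+c_2)}$ a.e., for real $c_1,c_2$.

Indeed, $f$ is entire of exponential type by the Paley–Wiener–Schwartz theorem. It has no zeros because $f(z)\overline{f(\bar z)}=1$. Hadamard's theorem finishes the proof.

Fix $g\in\mathcal G$. Its *asymptotic slopes* are $p_\pm=g'(\pm\infty)$. A *corner* is a point with $g'(x-)\ne g'(x+)$. Put
$$X(p)=\{x\notin K:g'(x)=p\}.$$
Call a real $p\neq0$ *regular* if it is not a one-sided limit of $g'$ at a point of $K\cup\{\pm\infty\}$, and $g''\ne0$ on $X(p)$.

The preimage under $g'$ of a compact set avoiding these limits is compact. Together with Sard's theorem, this shows that the regular slopes form an open set of full measure. Near a regular slope, $X(p)$ consists of finitely many $C^1$ branches $x(p)$, with $x'(p)=1/g''(x(p))$.

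For regular $p$ define
$$T_p(\xi,\eta)=\sum_{x\in X(p)}c(g''(x))\,e^{i(\eta g(x)-\xi x)},\qquad c(r)=\sqrt{2\pi/|r|}\;e^{i\pi\operatorname{sgn}(r)/4},$$
$$Q_p(\xi,\eta)=\sum_{x\text{ corner}}\Big(\frac1{g'(x+)-p}-\frac1{g'(x-)-p}\Big)e^{i(\eta g(x)-\xi x)}.$$
Since $\operatorname{Re}c>0$, we have $T_p(0,0)\ne0$ exactly when $X(p)\neq\emptyset$. The coefficients of $Q_p$ are nonzero because there are no cusps.

**Lemma 1.** *The limit*
$$G(s,t)=\lim_{\epsilon\downarrow0}\int e^{-\epsilon|x|}e^{i(tg(x)-sx)}dx$$
*exists locally uniformly on $\Omega=\{t\ne0,\ s/t\ne p_\pm\}$. Thus $G$ is continuous, and $G(\cdot,t)$ is the Fourier transform of $e^{itg}$ off the points $tp_\pm$.*

*Let $p=s/t$ be regular. Let $\chi\in C_c^\infty$ equal 1 near $p$ and be supported in an interval of regular slopes, and put $w(q)=(1-\chi(q))/(q-p)$. Then*
$$G(s,t)=G^c(s,t)+\frac itQ_p(s,t),\qquad G^c(s,t)=\int\Big[\chi(g')+\frac it w'(g')g''\Big]e^{i(tg-sx)}dx.\tag{2}$$
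*The last integrand is integrable and vanishes where $g''=0$. If $t>0$ and $\lambda\to\infty$, then, uniformly for bounded $\xi,\eta$,*
$$(\lambda t)^{1/2}G(\lambda s+\xi,\lambda t+\eta)=T_p(\lambda s+\xi,\lambda t+\eta)+o(1).\tag{3}$$
*If moreover $X(p)=\emptyset$, then*
$$\lambda t\,G(\lambda s,\lambda t)=iQ_p(\lambda s,\lambda t)+o(1).\tag{4}$$

*Proof.* For any $p\ne p_\pm$, take $\chi\in C_c^\infty$ equal to 1 near $p$ and to 0 near $p_\pm$. Then $\chi(g')$ has bounded support. By the curvature condition, $W=w(g')$ and $W/(g'-p)$ have bounded variation, locally uniformly in $p$. With $\psi=g-px$, integration by parts gives
$$\int e^{-\epsilon|x|}(1-\chi(g'))e^{it\psi}dx=\frac it\int e^{-\epsilon|x|}e^{it\psi}dW-\frac{i\epsilon}t\int \operatorname{sgn}(x)e^{-\epsilon|x|}We^{it\psi}dx .$$
A second integration by parts shows that the last integral is bounded as $\epsilon\downarrow0$. This proves convergence. Separating the jumps of $W$ gives (2).

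In (3), use the same $\chi$ for all large $\lambda$. Up to $O(1/\lambda)$, the value of $G$ is
$$\int\chi(g')e^{i(\eta g-\xi x)}e^{i\lambda t\psi}dx,$$
and (3) is the leading term of stationary phase. A $C^2$ phase suffices: rescale within distance $L\lambda^{-1/2}$ of each stationary point, bound the rest by $O(L^{-1}\lambda^{-1/2})$ using one integration by parts, and let $L\to\infty$.

If $X(p)=\emptyset$, then $\chi(g')=0$ and $\psi'\neq0$ off $K$. So (4) follows from (2) and the Riemann–Lebesgue lemma. ∎

**Lemma 2.** *Let $g\in\mathcal G$ be non-affine.*

* *(a) For each $t\ne0$, $G(\cdot,t)\not\equiv0$.*
* *(b) For each open interval $J$ and each $T$, there is $(s,t)\in\Omega$ with $s\in J$, $|t|>T$ and $G(s,t)\neq0$.*

*Proof.* If (a) failed, $e^{itg}$ would have finite spectrum, and $g$ would be affine by (E).

Suppose (b) fails. Shrink $J$ so that it is bounded and $0\notin\bar J$. Enlarging $T$, we may assume that the spectrum of $e^{itg}$ misses $J$ whenever $|t|>T$. Let $\mathcal S_J$ be the set of Schwartz functions with spectrum in $-J$. For $f\in\mathcal S_J$, the image of the measure $f(x)dx$ under $g$ has spectrum in $[-T,T]$, and hence has an entire density. There are three cases.

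*Case 1: $g$ is bounded above or below.* The density vanishes on a half-line, hence everywhere. So for every $y$ the spectrum of $1_{\{g>y\}}$ misses $J$.

For almost every $y$, the level set $L=\{g=y\}$ avoids $K$ and the zeros of $g'$, and satisfies $\sum_{x\in L}(1+|x|)^{-1}<\infty$. Summability needs proof only on a tail with asymptotic slope 0, say $[R,\infty)$ with $R$ large. There $g''\in L^1$, and
$$\int_R^\infty\frac{g'^2}{1+g^2}=\big[g'\arctan g\big]_R^\infty-\int_R^\infty g''\arctan g<\infty .$$
The area formula and the Cauchy–Schwarz inequality then give
$$\int\frac{1}{\sqrt{1+y^2}}\sum_{x>R,\ g(x)=y}\frac1x\,dy=\int_R^\infty\frac{|g'|}{x\sqrt{1+g^2}}\,dx<\infty .$$

Choose such a $y$ in the range of $g$. The derivative $\sigma$ of $1_{\{g>y\}}$ has mass $\pm1$ at each point of $L$, and its spectrum misses $J$. Put
$$e_R(x)=\prod_{\ell\in L,\ |\ell|>R}\cos\frac{\pi x}{2\ell}.$$
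This is the characteristic function of a random sum $\sum\pm\pi/(2\ell)$, whose range shrinks to $\{0\}$ as $R\to\infty$. For large $R$, the measure $e_R\sigma$ is therefore nonzero, has finite support, and has a Fourier transform vanishing on an interval. This is impossible.

*Case 2: $g$ is unbounded on a tail with asymptotic slope 0.* On that tail $\int|g'|=\infty$ and $\int|g''|<\infty$. So there are points $z_n$ going to infinity along the tail with
$$\int_{z_n-n}^{z_n+n}|g''|<|g'(z_n)|/n.$$
Fix $s\in J$ and put $t_n=s/g'(z_n)$. Then $|t_n|\to\infty$, and $e^{it_n(g(z_n+x)-g(z_n))}\to e^{isx}$ boundedly. For large $n$ these functions have spectra missing $J$, while the limit does not. This is a contradiction.

*Case 3: neither case holds.* Then $p_\pm$ are nonzero and of the same sign, say positive. Choose $R$ so that $g$ is strictly increasing on both tails $|x|\ge R$, and $g(-R)<g(x)<g(R)$ for $|x|<R$.

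Fix $s\in J$ and put $F_n(x)=e^{-isx}\theta(x/n)$, where $\hat\theta\in C_c^\infty$ and $\theta(0)=1$. For large $n$ we have $F_n'\in\mathcal S_J$. The functions $y\mapsto\int_{\{g\le y\}}F_n'$ are then uniformly bounded, have spectrum in $[-T,T]$, and converge a.e. to
$$E_s(y)=\sum_{g(x)=y}\operatorname{sgn}g'(x)\,e^{-isx}.$$
For large $y$ this equals $e^{-isg^{-1}(y)}$. By (E), $g^{-1}$ agrees for large $y$ with an affine function $\ell$, and $E_s(y)=e^{-is\ell(y)}$ for almost all $y\in\mathbb R$. Letting $s$ range over a countable dense subset of $J$ gives $\{g=y\}=\{\ell(y)\}$ for almost all $y$. So $g$ is affine, a contradiction. ∎

The next lemma will show that corners cannot imitate curvature.

**Lemma 3.** *Let $I$ be an open interval of regular slopes with $X(p)\ne\emptyset$. Let $u$ be a nonzero trigonometric polynomial, and let*
$$\tilde Q_p(\xi,\eta)=\sum_{(x,y)\in V}\kappa_{x,y}(p)e^{i(\eta y-\xi x)},$$
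*where $V$ is finite and the $\kappa_{x,y}$ are rational functions, not all zero. Then there are $s_1,s_2$ and $t_1,t_2>0$, with all $s_i/t_j\in I$, such that the four functions*
$$R_{ij}(\lambda)=\frac{\tilde Q_{s_i/t_j}(\lambda s_i,\lambda t_j)}{u(\lambda s_i)\,T_{s_i/t_j}(\lambda s_i,\lambda t_j)}$$
*are nonzero and have distinct degrees $d_{ij}$, with $d_{11}+d_{22}\ne d_{12}+d_{21}$.*

*Proof.* Since $\operatorname{Re}c>0$, the degree of $T_{s/t}(\lambda s,\lambda t)$ is $tL(s/t)$, where $L(p)=\max_{x\in X(p)}(g(x)-px)$. Shrink $I$ so that one branch $x(p)$ attains the maximum throughout. Then $L'=-x(p)$ and $L''=-1/g''(x(p))\ne0$.

Shrink $I$ again so that the nonzero $\kappa_{x,y}$ have no zeros or poles in $I$, and the numbers $y-px$ are distinct. The degree of the quotient is now
$$d(s,t)=\text{(a linear function)}-tL(s/t),\qquad \partial_s\partial_td=sL''(s/t)/t^2\ne0 .$$
Choose a point where both first derivatives of $d$ are nonzero. A small rectangle at this point with generic aspect ratio has the required properties. ∎

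## 4. Proofs of Theorems 1 and 2

Suppose the two models in Theorem 2 are equivalent. Write $m_j(s)=Ee^{is\delta_j}$ and $\phi_j(t)=Ee^{it\varepsilon_j}$. From now on "regular" means regular for both functions, and $\Omega=\Omega_1\cap\Omega_2$.

Our goal is to prove that, after a vertical translation,
$$\phi_1=\phi_2,\qquad uG_1=vG_2,\qquad vm_1=um_2,\tag{5}$$
where $u(s)=\sum_{a\in A}e^{isa}$ and $v(s)=\sum_{b\in B}e^{isb}$ for some finite nonempty sets $A,B$.

### Step 1. Eliminating the errors

Equivalence says that $\phi_1(t)Ee^{itg_1(z+\delta_1)}=\phi_2(t)Ee^{itg_2(z+\delta_2)}$. Take Fourier transforms in $z$, approximating $e^{itg_j}$ by $e^{-\epsilon|x|}e^{itg_j}$ as in Lemma 1. This gives
$$\phi_1(t)m_1(s)G_1(s,t)=\phi_2(t)m_2(s)G_2(s,t)\quad\text{on }\Omega.$$
By Lemma 2 and (N), neither $\phi_2$ nor $m_2$ vanishes on an interval, and $G_2\not\equiv0$. So the second model also satisfies (N), and $g_2$ is not affine.

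The functions $\alpha=m_2/m_1$ and $\beta=\phi_1/\phi_2$ are continuous and nonzero on open dense symmetric sets containing 0. On these sets,
$$\beta(t)G_1(s,t)=\alpha(s)G_2(s,t).\tag{6}$$
Write $G^{ij}$ for the value at $(s_i,t_j)$. By (6) and continuity, whenever the four points lie in $\Omega$,
$$G_1^{11}G_1^{22}G_2^{12}G_2^{21}=G_1^{12}G_1^{21}G_2^{11}G_2^{22}.\tag{7}$$

### Step 2. A dichotomy

Let $C_j$ be the open set of regular $p$ with $X_j(p)\ne\emptyset$. It is empty exactly when $g_j$ is piecewise affine. We claim that *either both functions are piecewise affine, or $C_1\cap C_2\ne\emptyset$.*

Suppose not, say $C_1\neq\emptyset$ and $C_1\cap C_2=\emptyset$. If $g_2$ has a corner, apply Lemma 3 to $g_1$ on an interval in $C_1$, with $u=1$ and $\tilde Q=Q_2$. Evaluate (7) at the points $(\lambda s_i,\lambda t_j)$, using (3) for $G_1$ and (4) for $G_2$. The powers of $\lambda,t_1,t_2$ cancel. What remains is a trigonometric polynomial in $\lambda$ that tends to zero, and so vanishes. Thus $R_{11}R_{22}=R_{12}R_{21}$, contradicting Lemma 3.

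So $g_2$ has no corner. As it is not affine, $C_2\ne\emptyset$. By the same argument, $g_1$ has no corner.

The functions $\arctan g_j'$ are therefore continuous, and their ranges are nondegenerate intervals with disjoint interiors. After relabelling, $g_1'\le c_0\le g_2'$ for some real $c_0$. The law of $Y-c_0z$ given $Z=z$ is stochastically nonincreasing in $z$ under the first model and nondecreasing under the second. Hence it is constant.

The variables $g_1(z+\delta_1)-c_0z+\varepsilon_1$ are thus pointwise monotone in $z$ and identically distributed. Almost surely they do not depend on $z$. So $g_1$ is affine, a contradiction.

For use in both cases, put
$$S_j(y,p)=\{x\in X_j(p):g_j(x)=y\},\qquad \hat S_j(y,p;\xi)=\sum_{x\in S_j(y,p)}e^{-i\xi x}.$$

### Step 3. The piecewise affine case

Here (2) reads
$$G_j(s,t)=\sum_{x\text{ corner}}\frac{it\,(g_j'(x-)-g_j'(x+))}{(s-tg_j'(x+))(s-tg_j'(x-))}\,e^{itg_j(x)}e^{-isx}.$$
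Let $x_j$ be the leftmost corner of $g_j$. Translate vertically so that $g_1(x_1)=g_2(x_2)$. By (6),
$$\beta(t)G_1(s,t)G_2(s,t')=\beta(t')G_1(s,t')G_2(s,t).$$
Exponentials in $s$ are linearly independent over the rational functions. Compare the coefficients of $e^{-is(x_1+x_2)}$, multiply by $s^4$ and let $s\to\infty$. This gives $\beta(t)=\beta(t')$. Since $\beta(0)=1$, we get $\phi_1=\phi_2$.

It follows that $P(g_1(z+\delta_1)>y)=P(g_2(z+\delta_2)>y)$. Let $y$ not be the height of a corner. Differentiating in $z$ and taking Fourier transforms gives the finite identity
$$\sum_{p\ne0}\operatorname{sgn}(p)\big[m_1(s)\hat S_1(y,p;s)-m_2(s)\hat S_2(y,p;s)\big]=0 .$$
Replacing $y$ by $y+h$, for small $h$, multiplies the $p$th term by $e^{-ish/p}$. For $s\neq0$ these functions of $h$ are linearly independent, so every term vanishes.

Choose such a pair $(y,p)$ with $S_1(y,p)\ne\emptyset$, and set $B=-S_1(y,p)$ and $A=-S_2(y,p)$. Then $vm_1=um_2$. Together with (6), this gives (5).

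### Step 4. The curved case: the slopes agree

In Steps 4–8, let $I\subset C_1\cap C_2$ be an open interval. Reflecting $x\mapsto-x$ in both models if necessary, assume $I\subset(0,\infty)$.

Take finitely many pairs $(s,t)$ with $t>0$ and $s/t$ regular, and finitely many offsets $(\xi,\eta)$. By Dirichlet's simultaneous approximation theorem, there is a sequence $\lambda\to\infty$ along which all the numbers $e^{i\lambda(tg_j(x)-sx)}$, $x\in X_j(s/t)$, tend to 1. Moving the sequence by $o(1)$, we can keep all $\lambda s+\xi$ and $\lambda t+\eta$ in the domains of $\alpha$ and $\beta$. Along it, (3) gives
$$(\lambda t)^{1/2}G_j(\lambda s+\xi,\lambda t+\eta)\longrightarrow T_{j,s/t}(\xi,\eta).\tag{8}$$
Each comparison in this step and the next involves finitely many points, and uses one such sequence.

If $s/t\in I$, then (6) and (8) give $|\alpha(\lambda s)|\asymp|\beta(\lambda t)|$. Any two positive numbers $s,s'$ with ratio close enough to 1 have a common $t$ with $s/t,s'/t\in I$. By a finite chain of such comparisons, and because $|\alpha|$ is even, we get $|\alpha(\lambda p)|\asymp|\beta(\lambda)|$ for any given regular $p$.

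By (6) and (8) again, $T_{1,p}(0,0)=0$ if and only if $T_{2,p}(0,0)=0$. Thus $C_1=C_2$. Call this set $C$.

### Step 5. The ratio of the leading terms

For $p\in C$, put $\rho_p=T_{1,p}/T_{2,p}$ and $N_p=\rho_p/\rho_p(0,0)$. Away from zeros of the denominator, (6) and (8) give, for every $t>0$,
$$N_p(\xi,\eta)=\lim\frac{\alpha(\lambda pt+\xi)}{\alpha(\lambda pt)}\cdot\frac{\beta(\lambda t)}{\beta(\lambda t+\eta)}.$$
This has three consequences.

* $N_p(\xi,\eta)=N_p(\xi,0)N_p(0,\eta)$.
* Taking $t=1$ shows that $N_p(0,\eta)$ does not depend on $p$.
* Taking $t=1/|p|$ shows that $N_p(\xi,0)$ depends on $p$ only through its sign. A change of sign replaces it by $\overline{N_p(-\xi,0)}$.

Let $x_j=x_j(p)=\min X_j(p)$. As a function of $\xi$, the quotient $\rho_p(\xi,\eta)$ has leading term
$$\frac{c(g_1''(x_1))}{c(g_2''(x_2))}\;e^{i\eta(g_1(x_1)-g_2(x_2))}\,e^{-i\xi(x_1-x_2)}.\tag{9}$$
The first consequence therefore gives $N_p(0,\eta)=e^{i\eta(g_1(x_1)-g_2(x_2))}$. By the second, a single vertical translation makes this equal to 1 for all $p\in C$.

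Fix $p_0\in I$ and put $\rho(\xi)=\rho_{p_0}(\xi,0)$. By the third consequence, $\rho_p$ is a constant multiple of $\rho(\xi)$ if $p>0$, and of $\overline{\rho(-\xi)}$ if $p<0$. These two functions have the same degree. So $x_1(p)-x_2(p)$ is constant on $C$.

Differentiating in $p$ gives $g_1''(x_1)=g_2''(x_2)$. All the leading coefficients in (9) thus equal 1, and
$$\rho_p(\xi,\eta)=\rho(\xi)\quad(p>0),\qquad \rho_p(\xi,\eta)=\overline{\rho(-\xi)}\quad(p<0).\tag{10}$$

### Step 6. The curved parts agree

Along a branch, $\frac d{dp}g_j(x(p))=p/g_j''(x(p))$. Suppose two branches, of either function, have the same height at $p$ but different second derivatives. Then $p$ is an isolated zero of their height difference. Hence, for $p$ outside a countable exceptional set and for every $y$, the second derivatives of $g_1$ on $S_1(y,p)$ and of $g_2$ on $S_2(y,p)$ all have one value.

For such $p$, clear the denominator $T_{2,p}$ in (10), compare coefficients of $e^{i\eta y}$ and cancel the common factor $c(g'')$. For $p>0$ this gives
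$$\hat S_1(y,p;\xi)=\rho(\xi)\hat S_2(y,p;\xi).$$
Choose one such pair $(y,p)$ with $S_1(y,p)\neq\emptyset$. Set $B=-S_1(y,p)$ and $A=-S_2(y,p)$. Then $\rho=v/u$, so $\overline{\rho(-\xi)}=\rho(\xi)$.

Therefore $u\hat S_1=v\hat S_2$ for all $y$ and all regular nonexceptional $p$ of either sign. Equivalently, for all $x$,
$$\#\{a\in A:x+a\in S_1(y,p)\}=\#\{b\in B:x+b\in S_2(y,p)\}.$$

On $\{g_j''\ne0\}$, the preimage under $g_j'$ of a null set is null. So for almost every $x$, the triples $(g_1,g_1',g_1'')(x+a)$ and the triples $(g_2,g_2',g_2'')(x+b)$ form the same multiset, once those with last entry 0 are discarded. Using the same $\chi$ for both functions in (2), we conclude that $uG_1^c=vG_2^c$.

### Step 7. The corners agree

By (2) and Step 6, for regular $p=s/t$,
$$D:=uG_1-vG_2=\frac it\tilde Q_p(s,t),\qquad \tilde Q_p(\xi,\eta)=u(\xi)Q_{1,p}(\xi,\eta)-v(\xi)Q_{2,p}(\xi,\eta).$$
Suppose that $\tilde Q$ is not identically zero, and choose $s_i,t_j$ by Lemma 3, applied to $g_1$ on $I$.

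Put $H=uG_1$. Identity (7) holds with $(H,H-D)$ in place of $(G_1,G_2)$. At the points $(\lambda s_i,\lambda t_j)$ we have $H=O(\lambda^{-1/2})$ and $D=O(\lambda^{-1})$. Expanding gives
$$\sum_{i,j}(-1)^{i+j}D^{ij}\prod_{(i',j')\ne(i,j)}H^{i'j'}=O(\lambda^{-3}).$$
Multiply by $\lambda^{5/2}$ and use (3). The resulting trigonometric polynomial tends to zero, so it vanishes. This says that
$$\sum_{i,j}(-1)^{i+j}t_j^{-1/2}R_{ij}=0,$$
which is impossible because the four degrees are distinct. Hence $D=0$ at regular slopes, and $uG_1=vG_2$ on $\Omega$ by continuity.

### Step 8. The error laws

Put $\gamma=\alpha u/v$, which is defined and continuous on an open dense set containing 0. By (6) and Step 7, where both sides are defined,
$$\beta(t)=\gamma(s)\quad\text{whenever }G_1(s,t)\ne0.\tag{11}$$

We claim that for all large $t$ and all $t'\in[t,t+1]$, there is $s$ with $G_1(s,t)G_1(s,t')\ne0$. Otherwise take counterexamples $t_n\to\infty$, $t'_n$, and fix $p\in I$. By (3), along a subsequence both
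$$t_n^{1/2}G_1(t_np+\xi,t_n)\quad\text{and}\quad t_n^{1/2}G_1(t_np+\xi,t_n')$$
converge for all $\xi$. Each limit has the form $\sum_{x\in X_1(p)}c_xe^{-i\xi x}$ with all $c_x\ne0$. The product of the limits is not identically zero, a contradiction.

By the claim and (11), $\beta$ equals a constant $\beta_\infty$ for large positive $t$, and so equals $\overline{\beta_\infty}$ for large negative $t$. By Lemma 2(b) and continuity, $\gamma$ takes only these two values. But $\gamma(0)=|A|/|B|$ is real, so $\gamma$ is constant.

By Lemma 2(a) and (11), $\beta$ equals the same constant, which must be $\beta(0)=1$. This proves (5) in the curved case.

### Step 9. Conclusion of Theorem 2

The identity $vm_1=um_2$ gives $|A|=|B|$ and condition 2. Put
$$h_t(x)=\sum_{a\in A}e^{itg_1(x+a)}-\sum_{b\in B}e^{itg_2(x+b)}.$$
Since $uG_1=vG_2$, this is a trigonometric polynomial in $x$. Its frequencies have the form $tp$, with $p$ a finite asymptotic slope of $g_1$ or $g_2$.

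Equivalence, $\phi_1=\phi_2$ and condition 2 give $Eh_t(z+\delta_1)=0$ for all $z$. For small $t$ all the numbers $m_1(tp)$ are nonzero, so $h_t=0$. For fixed $x$, linear independence of exponentials in $t$ now gives condition 1.

Conversely, assume $\nu_1=\nu_2$ and conditions 1 and 2. Put
$$f_t(z)=Ee^{itg_1(z+\delta_1)}-Ee^{itg_2(z+\delta_2)}.$$
The two conditions give $\sum_{b\in B}f_t(z+b)=0$, so $\hat f_t$ is supported on the discrete zero set of $v$. Off the points $tp$, the distribution $\hat f_t$ is a continuous function, so it vanishes there. Since $v(0)\ne0$, for all but a discrete set of $t$ none of the points $tp$ is a zero of $v$. Thus $f_t=0$ for those $t$, and for all $t$ by continuity. The models are equivalent. ∎

### Proof of Theorem 1

Apply Theorem 2 with $g_1=g$. Apply condition 1 at $x+h$, take difference quotients at each level and let $h\downarrow0$. This shows that the pairs (value, right derivative) of $g_1$ on $x+A$, and of $g_2$ on $x+B$, form the same multiset.

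Let $x_0$ be a simple point of $g_1$, and let $S$ be the set where $g_2$ has the pair that $g_1$ has at $x_0$. Then
$$1_A(x_0-x)=\#\{b\in B:x+b\in S\}\quad\text{for all }x.$$
Summing over $x$ gives $|A|=|B||S|$. So $S$ is a single point, and $B$ is a translate of $A$.

Translate the second model horizontally so that $B=A$. Conditions 1 and 2 then give $G_1=G_2$ and $m_1=m_2$. So (5) holds with $A=B=\{0\}$, and Step 9 gives $g_1=g_2$. ∎

## 5. Several covariates

### Proof of Theorem 3

Translate both models so that each $g_j$ has its minimum at 0, with value 0. The function
$$M_j(z,\tau)=Ee^{-\tau g_j(z+\delta_j)}$$
is holomorphic for $\operatorname{Re}\tau>0$ and continuous for $\operatorname{Re}\tau\ge0$. Characteristic functions are nonzero near 0. So for $\tau$ in a segment of the imaginary axis, equivalence gives
$$M_1(z,\tau)M_2(z',\tau)=M_2(z,\tau)M_1(z',\tau).\tag{12}$$
By Schwarz reflection, (12) holds throughout the half-plane.

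Put $I_j(\tau)=\int_{|x|\le1}e^{-\tau g_j}$ for $\tau>0$. By continuity at 0, $I_j$ decays more slowly than any exponential. Outside any neighbourhood of 0, the function $e^{-\tau g_j}$ is uniformly exponentially small. For $f\in C_c(\mathbb R^k)$, the function $x\mapsto Ef(x-\delta_j)$ is continuous and integrable. Hence, as $\tau\to\infty$,
$$\frac1{I_j(\tau)}\int f(z)M_j(z,\tau)\,dz=\frac1{I_j(\tau)}\int Ef(x-\delta_j)\,e^{-\tau g_j(x)}dx\longrightarrow Ef(-\delta_j).$$
Integrating (12) against $f(z)\tilde f(z')$ therefore gives
$$Ef(-\delta_1)\,E\tilde f(-\delta_2)=Ef(-\delta_2)\,E\tilde f(-\delta_1).$$
Letting $\tilde f\uparrow1$ shows that $\mu_1=\mu_2$.

Let $\delta$ have this common law, and let $W_j\ge0$ have the law of $g_j(\delta)$. For $F\in C_c(\mathbb R)$ put
$$h(x)=EF(g_1(x)+W_2)-EF(g_2(x)+W_1).$$
By (12) with $z'=0$ and uniqueness of Laplace transforms, $Eh(z+\delta)=0$ for all $z$.

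In case (a), $h$ has compact support. Its Fourier transform is entire and vanishes near 0, so $h=0$. In case (b), $h=0$ by Wiener's Tauberian theorem: convolution with a probability law whose characteristic function has no zeros is injective on $L^\infty$.

Thus $g_1(x)+W_2\overset d=g_2(x)+W_1$ for all $x$. Taking $x=0$ gives $W_1\overset d=W_2$, and then $g_1=g_2$.

Finally, $(\phi_1-\phi_2)(t)\,M_1(0,-it)=0$. By Schwarz reflection the last factor vanishes on no interval, so $\nu_1=\nu_2$. ∎

**Corollary 4 (additive models).** *Consider models in which $g(x)=\sum_lg^{(l)}(x_l)$ with $g^{(l)}\in\mathcal G$, and $\delta$ has independent coordinates $\delta^{(l)}$. Within this class, a model is identified up to translation if every $g^{(l)}$ is non-affine with a simple point, and the characteristic functions of $\varepsilon$ and of the $\delta^{(l)}$ vanish on no interval.*

*Proof.* By Lemma 2(a), for each $t$ the function $z\mapsto Ee^{itg^{(l)}(z+\delta^{(l)})}$ is not identically zero. The probability laws under which it has nonzero mean are open and dense in total variation. By Baire's theorem, one law $\pi_l$ works for all rational $t$.

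Draw all coordinates of $z$ except the $l$th independently from these laws, and absorb their contributions into $\varepsilon$. The resulting one-dimensional model satisfies (N). Theorem 1 identifies $g^{(l)}$ and the law of $\delta^{(l)}$ up to translation. Once this is done for all $l$, cancelling characteristic functions identifies $\nu$. ∎

**Proposition 5.** *In dimension two there are equivalent models, whose error characteristic functions have no zeros, with*
$$g_1(x)=e^{2x_1}+e^{2x_2},\qquad g_2(x)=(e^{x_1}+e^{x_2})^2 .$$

Both functions are analytic and increasing, with positive definite Hessians. Yet the data cannot determine whether the covariates interact.

*Proof.* Put $L_r(x)=r^{-1}\log(e^{rx_1}+e^{rx_2})$. Let $\zeta_i,\zeta_i'$ be independent standard Gumbel variables. The classical max-stability identity is
$$L_r(x)+\zeta_0/r\overset d=\max_{i=1,2}(x_i+\zeta_i'/r).$$
Let $\delta$ have coordinates $\zeta_i/r'+\zeta_0/r$, $i=1,2$. Its characteristic function is a product of gamma functions, so it has no zeros. Also
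$$L_r(z+\delta)\overset d=\max_{i=1,2}\,(z_i+\zeta_i/r'+\zeta_i'/r),$$
and this law is symmetric in $r,r'$. Take $\{r,r'\}=\{1,2\}$, apply $y\mapsto e^{2y}$, and add the same normal $\varepsilon$ in both models. ∎

Using $y\mapsto e^{y/5}$ instead gives a strictly convex pair with finite conditional fourth moments.

## 6. Bounded designs and estimation

Full support of $Z$ cannot simply be omitted, since $g$ is arbitrary outside the support of $X$. It can be replaced by analyticity.

**Proposition 6.** *Suppose the support of $Z$ contains an open set. Suppose each of two models satisfies one of the following:*

* *$\delta$ has a density $f$ with $\|\partial^{\mathbf n}f\|_1\le C^{|\mathbf n|+1}|\mathbf n|!$ for all multi-indices $\mathbf n$;*
* *$\delta$ is bounded and $g$ is real-analytic.*

*If the models give the same law of $(Y,Z)$, then they are equivalent.*

*Proof.* In either case $z\mapsto Ee^{itg(z+\delta)}$ is real-analytic for every $t$. So equality of the conditional characteristic functions extends from the open set to all $z$. ∎

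The first condition covers normal, Student and logistic errors, and their convolutions with arbitrary laws.

For estimation, give the set of models the topology of locally uniform convergence of $g$ and weak convergence of $\mu$ and $\nu$. Fix compact sets of models $\Theta_1\subset\Theta_2\subset\cdots$.

For example, when $k=1$, let $\Theta_M$ consist of the models whose errors have mean zero and variance at most $M$, and whose regression function $g\in C^2$ satisfies:

* its total curvature and $|g(0)|+|g'(0)|+|g''(0)|$ are at most $M$;
* $g''$ is $Me^{Mr}$-Lipschitz on $[-r,r]$ for all $r$.

These sets are compact by the Arzelà–Ascoli and Prokhorov theorems and Fatou's lemma. Theorem 1 applies to them because it imposes neither (N) nor nonlinearity on the competing model. One may also let $g$ range over a compact parametric family in $\mathcal G$ or $\mathcal O_k$, as in [10], while leaving both error laws nonparametric.

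For a model $\theta$, let $\Psi_\theta(t,z)=Ee^{it(g(z+\delta)+\varepsilon)}$. Given an i.i.d. sample, put
$$D_n(\theta)^2=\int\Big|\frac1n\sum_{l=1}^ne^{iw\cdot Z_l}\big(e^{itY_l}-\Psi_\theta(t,Z_l)\big)\Big|^2d\pi(w,t),$$
where $\pi$ is the standard normal law on $\mathbb R^{k+1}$. Let $\hat M$ be the smallest $M$ with $\min_{\Theta_M}D_n\le n^{-1/8}$, and let $\hat\theta_n$ be a measurable minimizer of $D_n$ on $\Theta_{\hat M}$. If there is no such $M$, define $\hat\theta_n$ arbitrarily.

**Theorem 7.** *Suppose the true model $\theta_0$ lies in $\bigcup_M\Theta_M$ and is the only element of this union giving the observed law of $(Y,Z)$. Then $\hat\theta_n\to\theta_0$ almost surely. In particular, this holds for the example above whenever $Z$ has full support and $\theta_0\in\bigcup_M\Theta_M$ satisfies the hypotheses of Theorem 1.*

*Proof.* The quantity $D_n(\theta_0)$ is the norm of an average of bounded, centered, i.i.d. elements of $L^2(\pi)$. So $ED_n(\theta_0)^4=O(n^{-2})$. By the Borel–Cantelli lemma, almost surely $D_n(\theta_0)\le n^{-1/8}$ for all large $n$. If $\theta_0\in\Theta_{M_0}$, it follows that $\hat\theta_n\in\Theta_{M_0}$ eventually.

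Let $\theta$ be the limit of a subsequence of $\hat\theta_n$. Along this subsequence, $\Psi_{\hat\theta_n}(t,\cdot)\to\Psi_\theta(t,\cdot)$ boundedly and locally uniformly. The empirical law of $Z$ converges weakly almost surely, and $D_n(\theta_0)+D_n(\hat\theta_n)\to0$. Dominated convergence and continuity give
$$E\big[e^{iw\cdot Z}\big(\Psi_\theta(t,Z)-\Psi_{\theta_0}(t,Z)\big)\big]=0\quad\text{for all }w,t.$$
So $\theta$ gives the observed law of $(Y,Z)$, and $\theta=\theta_0$. ∎
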